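\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{assumption}{Assumption}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\KL}{\mathrm{KL}}

\title[Bayesian convergence for the inverse Robin problem]{An elementary approach to Bayesian convergence rates for the inverse Robin problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper we give a short proof of a theorem of Rasmussen, Seizilles, Girolami and Kazlauskaite on recovering a Robin coefficient from noisy boundary values of a harmonic function. Their theorem states that the posterior mean converges at a logarithmic rate for a rescaled Mat\'ern prior, and at an algebraic rate for a rescaled squared exponential prior. We map the domain conformally onto a rectangle, where the difference of two solutions is a sine series with exponentially decaying coefficients. This expansion gives the regularity of the forward map and a uniform law of large numbers for the likelihood, and it leads directly to both stability estimates. No tests, covering numbers, corner regularity theory or earlier stability theorems are needed. The proof covers Lipschitz domains and gives both rates in the supremum norm.
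\end{abstract}

\maketitle

\section{Introduction}
A Bayesian method for an inverse problem can be validated by showing that it recovers the parameter which generated the data as the sample grows. Rasmussen, Seizilles, Girolami and Kazlauskaite \cite[Theorem 3.1]{RSGK} obtained such a guarantee for the inverse Robin problem for the Laplace equation in the plane. In this paper we prove their theorem by elementary means.\\

The problem is to find the coefficient $\beta$ in a condition $\partial_\nu u+\beta u=0$ on an inaccessible arc of the boundary, using measurements of $u$ on another arc. It models the detection of corrosion \cite{inglese,CJ} and is a prototype for the estimation of friction under ice sheets. Logarithmic stability was proved in \cite{ADR,CFJL}, and H\"older stability for analytic coefficients in \cite{HY}. For recent work on coefficients in a finite-dimensional space, see \cite{BKO}.\\

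The proof in \cite{RSGK}, the only one known to us, goes through the general theory of \cite{GGV,MNP,nickl}. On the analytic side it uses the singular decomposition of solutions of mixed boundary value problems, analytic regularity up to the boundary, and the stability results of \cite{ADR,HY}. On the statistical side it uses entropy bounds, their relation to small ball probabilities, the Gaussian isoperimetric and correlation inequalities, and Hellinger tests. Tests remain central in recent extensions of this theory such as \cite{SS}.\\

Two observations let us do without all of these. First, the four boundary arcs make the domain a conformal rectangle, and the difference of two solutions satisfies homogeneous conditions on three of its sides. It can therefore be written down by separation of variables. Only such differences enter the likelihood ratio, so the behaviour of a single solution near the corners never matters. Second, the exponents in the theorem are unspecified, so any polynomial contraction rate for the forward map suffices. The sine series gives such a rate by Markov's inequality.\\

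The individual devices have a history. Rectangular geometries appear in \cite{inglese}, and complex analysis is used for stability in \cite{ADR,CFJL}. Obtaining H\"older stability by continuing the solution across the hidden arc is the idea of \cite{HY}; we carry out the continuation by Lewy's reflection \cite{lewy}. Positivity of the solution is shown as in \cite{CJ,RSGK}. Deducing consistency from a uniform law of large numbers is classical, see \cite{berk}. Our lower bound on the normalizing constant adapts the Gaussian variational argument of \cite{SKF}, and the rescaling of the prior is used to confine the posterior to a ball as in \cite{MNP}. What we add is the reduction of the whole theorem to these steps through one expansion.\\

Section \ref{sec:robin} describes the inverse problem and states the expansion and the stability estimates, which are proved in Appendices \ref{app:forward} and \ref{app:stab}. Section \ref{sec:bayes} introduces the statistical model and deduces the main result, Theorem \ref{thm:main}, with the help of three likelihood estimates proved in Appendix \ref{app:lik}. We use textbook facts on Sobolev spaces, harmonic and holomorphic functions and relative entropy. Beyond these we quote two classical results, stated where they are needed: the H\"older continuity of conformal maps and the Plemelj--Privalov theorem.\\

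Throughout, we identify $(x,y)\in\mathbb R^2$ with $z=x+iy$. The letters $C$ and $c$ denote positive constants that may change from line to line. They never depend on the sample size $N$ or on the variable parameter $\theta$.

\section{The inverse Robin problem}\label{sec:robin}
\subsection{The Laplace model}
The potential $u$ solves
\begin{equation}\label{eq:laplace}
\begin{aligned}
\Delta u&=0 &&\text{in }\cO, &\qquad \partial_\nu u&=h &&\text{on }\Gamma,\\
u&=0 &&\text{on }\Gamma_0, &\qquad \partial_\nu u+\beta u&=0 &&\text{on }\Gamma_\beta,
\end{aligned}
\end{equation}
where $\nu$ is the outward normal. The following assumptions include the setting of \cite{RSGK}.

\begin{assumption}[Domain]\label{ass:domain}
The set $\cO\subset\mathbb R^2$ is a bounded Lipschitz domain. Its boundary is a Jordan curve, cut by four distinct points into consecutive open arcs $\Gamma_\beta,\Gamma_0^1,\Gamma,\Gamma_0^2$, and $\Gamma_0=\Gamma_0^1\cup\Gamma_0^2$. The hidden arc is $\Gamma_\beta=(0,1)\times\{0\}$.
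\end{assumption}

\begin{assumption}[Current]\label{ass:h}
The function $h\in L^2(\Gamma)$ is nonnegative and nonzero.
\end{assumption}

After a reflection, $\cO$ adjoins $\Gamma_\beta$ from above. Fix $0<\epsilon<1/2$ and $m_\beta\ge0$, and put $\Gamma_{\beta,\epsilon}=(\epsilon,1-\epsilon)\times\{0\}$. For $\theta\in\Theta:=H^1(\Gamma_\beta)$ let $\beta=m_\beta+e^\theta$. The coefficient belonging to $\theta_0$ is written $\beta_0$.

By Poincar\'e's inequality, $\|\nabla\varphi\|_{L^2(\cO)}$ is an equivalent norm on $V=\{\varphi\in H^1(\cO):\varphi|_{\Gamma_0}=0\}$. The Lax--Milgram theorem gives a unique $u_\theta\in V$ with
\begin{equation}\label{eq:weak}
\int_\cO\nabla u_\theta\cdot\nabla\varphi+\int_{\Gamma_\beta}\beta u_\theta\varphi=\int_\Gamma h\varphi,\qquad\varphi\in V.
\end{equation}
Taking $\varphi=u_\theta$ and using the trace embedding $H^1(\cO)\to L^4(\partial\cO)$, we get
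\begin{equation}\label{eq:energy}
\|u_\theta\|_{H^1(\cO)}+\|u_\theta\|_{L^4(\partial\cO)}\le C\qquad\text{for all }\theta\in\Theta.
\end{equation}
The forward map is $\cG(\theta)=u_\theta|_\Gamma$. With $\lambda$ the normalized arc length on $\Gamma$, we set
\[
d_\cG(\theta,\theta_0)=\|\cG(\theta)-\cG(\theta_0)\|_{L^2(\lambda)}.
\]

\subsection{Forward regularity and stability}
There are a number $L>0$ and a conformal map
\[
\Phi=\xi+i\eta:\cO\to R=(0,\pi)\times(0,L)
\]
which extends to a homeomorphism of the closures and sends $\Gamma_\beta$ to the bottom side, $\Gamma$ to the top side and $\Gamma_0$ to the vertical sides. Moreover, for some $0<\mu\le1$,
\begin{equation}\label{eq:holder}
|\Phi(z)-\Phi(z')|\le C|z-z'|^\mu,\qquad z,z'\in\overline\cO.
\end{equation}
Indeed, $\Phi$ is a Riemann map onto the disc followed by a Schwarz--Christoffel map, and the latter is $\frac12$-H\"older. The Riemann map is H\"older continuous for every domain bounded by a quasicircle, in particular by a Lipschitz curve \cite{NP}. For a smooth boundary, Kellogg's theorem suffices.

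\begin{lemma}[Sine expansion]\label{lem:series}
For $\theta,\theta_0\in\Theta$, the difference $v=u_\theta-u_{\theta_0}$ has the form
\begin{equation}\label{eq:series}
v=\sum_{k\ge1}a_k\sin(k\xi)\cosh\big(k(L-\eta)\big)\qquad\text{on }\cO\cup\Gamma,
\end{equation}
where
\begin{enumerate}[label=(\roman*)]
\item $|a_k|\le Ce^{-kL}\min\{1,\|\beta-\beta_0\|_{L^2(\Gamma_\beta)}\}$,
\item $|a_k|\le Cd_\cG(\theta,\theta_0)^\gamma$ with $\gamma=2\mu/(2\mu+1)$.
\end{enumerate}
The constant $C$ does not depend on $k$, $\theta$ or $\theta_0$.
\end{lemma}

Stability holds on the following sets. Let $\cR_1(M)$ be the closed ball of radius $M$ in $\Theta$. Let $\cR_2(M)$ consist of those $\theta\in\cR_1(M)$ which extend holomorphically to the strip $|\operatorname{Im}z|<1$ with $|\theta|\le M$ there.

\begin{lemma}[Conditional stability]\label{lem:stab}
Fix $j\in\{1,2\}$, $M>0$ and $\theta_0\in\cR_j(M)$. The following holds for all sufficiently small $\delta>0$ and all $\theta\in\cR_j(M)$ with $d_\cG(\theta,\theta_0)\le\delta$.
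\begin{enumerate}[label=(\roman*)]
\item If $j=1$ and $0<\sigma<1/2$ is fixed, then $\|\theta-\theta_0\|_{L^\infty(\Gamma_{\beta,\epsilon})}\le C|\log\delta|^{-\sigma}$.
\item If $j=2$, then $\|\theta-\theta_0\|_{L^\infty(\Gamma_{\beta,\epsilon})}\le C\delta^\tau$, where $0<\tau<1$ depends only on $\cO$, its four arcs and $\epsilon$.
\end{enumerate}
\end{lemma}

\section{The Bayesian approach}\label{sec:bayes}
The data $D_N=(Y_i,X_i)_{i=1}^N$ are generated by a ground truth $\theta_0$ through
\[
Y_i=\cG(\theta_0)(X_i)+\varepsilon_i,\qquad X_i\sim\lambda,\quad\varepsilon_i\sim N(0,1),
\]
with all $X_i$ and $\varepsilon_i$ independent. Their law is $P^N_{\theta_0}$. A prior $\Pi$ on $\Theta$ gives the posterior
\[
d\Pi(\theta|D_N)\propto e^{\ell_N(\theta)}\,d\Pi(\theta),\qquad
\ell_N(\theta)=-\frac12\sum_{i=1}^N\big(Y_i-\cG(\theta)(X_i)\big)^2.
\]
By Lemma \ref{lem:series}(i), the map $\theta\mapsto\cG(\theta)-\cG(0)$ is continuous from $\Theta$ to $C(\overline\Gamma)$. We fix a Borel representative of $\cG(0)$, the continuous one if there is one. Then $\cG(\theta)(x)$ is jointly measurable and the posterior is well defined.

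\subsection{Choice of prior}
We use the priors of \cite{RSGK}. Regard $\Gamma_\beta$ as a subset of the torus $\T=[-\pi,\pi)$. Let $\phi_0=(2\pi)^{-1/2}$, $\phi_k=\pi^{-1/2}\cos(kx)$ for $k>0$ and $\phi_k=\pi^{-1/2}\sin(kx)$ for $k<0$, and write $f_k$ for the coefficients of $f\in L^2(\T)$ in this basis. For $\alpha>3/2$ and $r>0$ set
\[
\begin{aligned}
w_{k,1}&=(1+k^2)^{-\alpha/2}, &\qquad \kappa_{N,1}&=N^{-1/(4\alpha+2)} &&\text{(Mat\'ern)},\\
w_{k,2}&=e^{-rk^2/2}, & \kappa_{N,2}&=(\log N)^{-1} &&\text{(squared exponential)}.
\end{aligned}
\]
The prior $\Pi_j$ is the law of the restriction to $\Gamma_\beta$ of
\[
\kappa_{N,j}\tilde\theta_j,\qquad\tilde\theta_j=\sum_{k\in\mathbb Z}g_kw_{k,j}\phi_k,\qquad g_k\overset{\mathrm{iid}}{\sim}N(0,1).
\]
This series converges in $H^1(\T)$ almost surely and in mean square. Let $\cH_j$ be the space of $f\in L^2(\T)$ with $\|f\|_{\cH_j}^2=\sum_kf_k^2/w_{k,j}^2<\infty$. The restrictions of its elements to $\Gamma_\beta$ form $H^\alpha(\Gamma_\beta)$ when $j=1$, and by definition form $\mathcal A_r(\Gamma_\beta)$ when $j=2$.

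\subsection{Convergence of the posterior mean}
Since $\ell_N\le0$ and $\Pi_j$ has a finite second moment, the posterior mean $\E_j[\theta|D_N]$ exists as a Bochner integral in $\Theta$. The next result contains \cite[Theorem 3.1]{RSGK}.

\begin{theorem}\label{thm:main}
Let Assumptions \ref{ass:domain} and \ref{ass:h} hold.
\begin{enumerate}[label=(\roman*)]
\item Let $\theta_0\in H^\alpha(\Gamma_\beta)$, $\alpha>3/2$, and $\delta_N=N^{-\alpha/(2\alpha+1)}$. For every $0<\sigma<1/2$ there is $C>0$ such that, as $N\to\infty$,
\[
P^N_{\theta_0}\Big(\|\E_1[\theta|D_N]-\theta_0\|_{L^\infty(\Gamma_{\beta,\epsilon})}>C|\log\delta_N|^{-\sigma}\Big)\to0.
\]
\item Let $\theta_0\in\mathcal A_r(\Gamma_\beta)$, $r>0$, and $\delta_N=N^{-1/2}\log N$. There are $0<\sigma<1$ and $C>0$ such that, as $N\to\infty$,
\[
P^N_{\theta_0}\Big(\|\E_2[\theta|D_N]-\theta_0\|_{L^\infty(\Gamma_{\beta,\epsilon})}>C\delta_N^\sigma\Big)\to0.
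\]
In particular, the same holds for the norm of $L^2(\Gamma_{\beta,\epsilon})$.
\end{enumerate}
\end{theorem}

We treat both cases together. Write
\[
n=\kappa_{N,j}^{-2},\qquad\Lambda_N(\theta)=\ell_N(\theta)-\ell_N(\theta_0).
\]
Thus $n=N^{1/(2\alpha+1)}$ or $n=(\log N)^2$, and in both cases $(\log N)^2\le n\le N^{1/4}$ for large $N$.

\begin{lemma}[Likelihood estimates]\label{lem:lik}
Let $\theta_0$ be the restriction of an element of $\cH_j$. There are constants $K$ and $M$ such that $\theta_0\in\cR_j(M)$ and, with $P^N_{\theta_0}$-probability tending to one,
\begin{enumerate}[label=(\roman*)]
\item $\Lambda_N(\theta)\le-\frac14N^{3/5}$ for all $\theta\in\Theta$ with $d_\cG(\theta,\theta_0)>N^{-1/5}$,
\item $\int_\Theta e^{\Lambda_N}\,d\Pi_j\ge e^{-Kn}$,
\item $\int_{\Theta\setminus\cR_j(M)}\|\theta-\theta_0\|_{L^\infty(\Gamma_\beta)}\,e^{\Lambda_N(\theta)}\,d\Pi_j(\theta)\le e^{-(K+1)n}$.
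\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Work on the event of Lemma \ref{lem:lik} and let $\|\cdot\|$ be the norm of $L^\infty(\Gamma_{\beta,\epsilon})$. We have
\[
\|\E_j[\theta|D_N]-\theta_0\|\le\frac{\int\|\theta-\theta_0\|e^{\Lambda_N(\theta)}\,d\Pi_j(\theta)}{\int e^{\Lambda_N}\,d\Pi_j}.
\]
Split the upper integral over the set $A_N=\{\theta\in\cR_j(M):d_\cG(\theta,\theta_0)\le N^{-1/5}\}$, the rest of $\cR_j(M)$, and the complement of $\cR_j(M)$. This gives
\[
\|\E_j[\theta|D_N]-\theta_0\|\le\sup_{\theta\in A_N}\|\theta-\theta_0\|+Ce^{Kn-N^{3/5}/4}+e^{-n}.
\]
The last two terms decay faster than any power of $N$. By Lemma \ref{lem:stab} with $\delta=N^{-1/5}$, the first is at most $C(\log N)^{-\sigma}$ when $j=1$, which proves (i). When $j=2$ it is at most $CN^{-\tau/5}\le C\delta_N^{2\tau/5}$, which proves (ii).
\end{proof}

\begin{remark}
In \cite{RSGK}, part (i) is stated for some $0<\sigma<1$ and part (ii) in $L^2(\Gamma_{\beta,\epsilon})$. Our exponent in (ii) does not depend on $\theta_0$, $r$ or $h$. The proof in \cite{RSGK} passes through two sharper intermediate results, which we neither need nor prove: contraction in $d_\cG$ at the rate $\delta_N$, and stability constants that are uniform in $\theta_0$.
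\end{remark}

\section{Conclusions}
Both convergence rates for the planar inverse Robin problem follow from the expansion \eqref{eq:series}. The exponential decay of its coefficients makes the inverse problem severely ill-posed, but it also makes the likelihood easy to control uniformly over the whole parameter space. The argument relies on conformal invariance, so it does not address three dimensions or the Stokes model also considered in \cite{RSGK}.

\appendix
\section{Forward regularity}\label{app:forward}
\begin{proof}[Proof of Lemma \ref{lem:series}]
Subtracting the weak formulations \eqref{eq:weak} gives
\begin{equation}\label{eq:diff}
\int_\cO\nabla v\cdot\nabla\varphi+\int_{\Gamma_\beta}\beta v\varphi=\int_{\Gamma_\beta}(\beta_0-\beta)u_{\theta_0}\varphi,\qquad\varphi\in V.
\end{equation}
For $\varphi=v$ the right-hand side is at most $\|\beta-\beta_0\|_{L^2}\|u_{\theta_0}\|_{L^4}\|v\|_{L^4}$, with norms on $\Gamma_\beta$. The trace embedding and \eqref{eq:energy} therefore yield
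\begin{equation}\label{eq:lip}
\|\nabla v\|_{L^2(\cO)}\le C\min\{1,\|\beta-\beta_0\|_{L^2(\Gamma_\beta)}\}.
\end{equation}

The Dirichlet integral is conformally invariant, and $v$ is an $H^1$-limit of Lipschitz functions vanishing near $\overline{\Gamma_0}$. Hence $\tilde v=v\circ\Phi^{-1}$ belongs to $H^1(R)$ and vanishes on the vertical sides. Let
\[
c_k(\eta)=\frac2\pi\int_0^\pi\tilde v(\xi,\eta)\sin(k\xi)\,d\xi.
\]
If $\chi\in C^\infty([0,L])$ and $\chi(0)=0$, then $\varphi=\sin(k\xi)\chi(\eta)$ lies in $H^1(\cO)\cap C(\overline\cO)$ and vanishes on $\Gamma_0\cup\Gamma_\beta$. Insert it in \eqref{eq:diff}, change variables and integrate by parts in $\xi$ to obtain
\[
\int_0^L(c_k'\chi'+k^2c_k\chi)\,d\eta=0.
\]
Thus $c_k''=k^2c_k$ and $c_k'(L)=0$, that is, $c_k(\eta)=a_k\cosh(k(L-\eta))$.

$(i)$ Bessel's inequality for $\partial_\xi\tilde v$ gives
\[
\|\nabla v\|_{L^2(\cO)}^2\ge\frac\pi2k^2a_k^2\int_0^L\cosh^2(k\eta)\,d\eta\ge\frac\pi8ka_k^2\sinh(2kL)\ge ca_k^2e^{2kL}.
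\]
With \eqref{eq:lip} this proves (i). The series and its $(\xi,\eta)$-derivatives then converge uniformly when $\eta$ is bounded away from zero, and \eqref{eq:series} follows.

$(ii)$ By (i), the function $t\mapsto\sum_ka_k\sin(kt)$ and its derivative are bounded by $C$. By \eqref{eq:holder}, $v|_\Gamma$ is bounded and $\mu$-H\"older with constants independent of $\theta$ and $\theta_0$. If $\rho=\sup_\Gamma|v|$, it follows that $|v|\ge\rho/2$ on a subarc of $\Gamma$ of length at least $c\rho^{1/\mu}$. Hence $d_\cG(\theta,\theta_0)^2\ge c\rho^{2+1/\mu}$. Since $|a_k|=|c_k(L)|\le2\rho$, this proves (ii).
\end{proof}

\section{Conditional stability estimates}\label{app:stab}
We use the Plemelj--Privalov theorem in the following form \cite[Chapter 2]{musk}. If $g\in C^{1/2}(\mathbb R)$ is supported in $[0,1]$, then $z\mapsto\int g(s)(z-s)^{-1}ds$ extends to the closed upper half-plane with $C^{1/2}$-norm at most $C\|g\|_{C^{1/2}}$.

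\begin{proof}[Proof of Lemma \ref{lem:stab}]
Choose $0<b<1/5$ such that $5b$ is smaller than the distance from $\Gamma_{\beta,\epsilon}$ to $\partial\cO\setminus\Gamma_\beta$. Fix $x_0\in[\epsilon,1-\epsilon]$. For $m\le5$, let $B_m$ be the open disc of radius $mb$ about $x_0$, let $B_m^+\subset\cO$ be its upper half, and let $I_m=B_m\cap\mathbb R$. The constants below do not depend on $x_0$. Since $\theta\in\cR_1(M)$, both $\theta$ and $\beta$ are bounded in $C^{1/2}([0,1])$.

\smallskip
\noindent(1) \emph{Regularity.} We claim that $u=u_\theta$ satisfies
\begin{equation}\label{eq:reg}
\|u\|_{C^{1,1/2}(\overline{B_3^+})}\le C,\qquad\partial_yu=\beta u\ \text{ on }I_3.
\end{equation}
This is a standard local estimate, and we include its proof. Extend $u$ evenly to $B_5$. By \eqref{eq:weak}, $\Delta u$ is the measure $2\beta u\,ds$ on $I_5$. For $m\in\{4,5\}$, take $\chi\in C_c^\infty(I_m)$ equal to one on $I_{m-1/2}$ and set
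\[
p(z)=\frac1\pi\int\log|z-s|\,(\chi\beta u)(s)\,ds.
\]
The density is bounded in $L^2$ by \eqref{eq:energy}, so $p$ is continuous and $|p|\le C$ on $B_5$. On $B_{m-1/2}$, the difference $u-p$ is harmonic and bounded in $L^2$. It is therefore bounded in $C^2(\overline{B_{m-1}})$.

First take $m=5$. By scaling, $\int_{\mathbb R}(\log|x-s|-\log|x'-s|)^2ds=C|x-x'|$ for real $x,x'$. So the Cauchy--Schwarz inequality bounds $p$, and hence $u$ and $\beta u$, in $C^{1/2}(I_4)$. Now take $m=4$ and apply the Plemelj--Privalov theorem to
\[
(\partial_x-i\partial_y)p(z)=\frac1\pi\int\frac{(\chi\beta u)(s)}{z-s}\,ds.
\]
This gives the bound in \eqref{eq:reg}, and the Robin condition then holds pointwise.

\smallskip
\noindent(2) \emph{Reduction to $v=u_\theta-u_{\theta_0}$.} Testing \eqref{eq:weak} with the negative part of $u_{\theta_0}$ shows that $u_{\theta_0}\ge0$. Since $h\ne0$, the strong maximum principle gives $u_{\theta_0}>0$ in $\cO$. If $u_{\theta_0}(x_0)=0$, Hopf's lemma would give $\partial_yu_{\theta_0}(x_0)>0$, contradicting \eqref{eq:reg}. By continuity, $u_{\theta_0}\ge c$ on $[\epsilon,1-\epsilon]$. The two Robin conditions give $(\beta-\beta_0)u_{\theta_0}=\partial_yv-\beta v$ there, and $|\theta-\theta_0|\le C|\beta-\beta_0|$. Consequently,
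\begin{equation}\label{eq:reduction}
|\theta(x_0)-\theta_0(x_0)|\le C\big(|v(x_0)|+|\nabla v(x_0)|\big).
\end{equation}

\smallskip
\noindent(3) \emph{Smallness in the interior.} By Schwarz reflection $\Phi$ is holomorphic across $\Gamma_\beta$, and $\partial_y\eta>0$ on $\Gamma_\beta$ by Hopf's lemma. By compactness, $|\Phi'|\le C$ and $\eta\ge cy$ on $B_3^+$. The geometric mean of the bounds $|a_k|\le C\delta^\gamma$ and $|a_k|\le Ce^{-kL}$, with weight $\eta/(2L)$ on the first, gives
\[
|a_k|e^{k(L-\eta)}\le C\delta^{\gamma\eta/(2L)}e^{-k\eta/2}.
\]
Inserting this in \eqref{eq:series}, we obtain
\begin{equation}\label{eq:interior}
|v|+|\nabla v|\le C\delta^{\gamma\eta/(2L)}\sum_{k\ge1}ke^{-k\eta/2}\le Cy^{-2}\delta^{c_0y}\qquad\text{on }B_3^+,
\end{equation}
where $0<c_0\le1$ depends only on $\cO$, its four arcs and $\epsilon$.

\smallskip
\noindent$(i)$ By \eqref{eq:reg} and by \eqref{eq:interior} at the point $x_0+iy$,
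\[
|v(x_0)|+|\nabla v(x_0)|\le C\big(y^{1/2}+y^{-2}\delta^{c_0y}\big),\qquad0<y\le b.
\]
Take $y=|\log\delta|^{-2\sigma}$. Since $2\sigma<1$, the factor $\delta^{c_0y}=\exp(-c_0|\log\delta|^{1-2\sigma})$ decays faster than any power of $|\log\delta|$. Now \eqref{eq:reduction} proves (i).

\smallskip
\noindent$(ii)$ Here $\beta$ is holomorphic with $|\beta|\le C$ near $\overline{B_3}$. Put $z_1=x_0+ib$. Let $f=f_\theta$ be the holomorphic function on $B_3^+$ with real part $u=u_\theta$ and with $f(z_1)$ real. By \eqref{eq:reg}, $f'=\partial_xu-i\partial_yu$ and $f$ are continuous on $\overline{B_3^+}$ and bounded by $C$. The function
\[
\Psi=f'+i\beta f
\]
has imaginary part $-\partial_yu+\beta u=0$ on $I_3$. By Schwarz reflection it extends holomorphically to $B_3$ with $|\Psi|\le C$. Solving this differential equation for $f$ gives
\[
f(z)=e^{-iA(z)}\Big(f(z_1)+\int_{z_1}^ze^{iA(\zeta)}\Psi(\zeta)\,d\zeta\Big),\qquad A(z)=\int_{z_1}^z\beta(\zeta)\,d\zeta.
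\]
The formula extends $f$ holomorphically to $B_3$ with $|f|+|f'|\le C$.

Let $F=f_\theta-f_{\theta_0}$. Then $|F|+|F'|\le C$ on the disc $|z-z_1|<2b$, which lies in $B_3$. Since $F(z_1)=v(z_1)$ and $|F'|=|\nabla v|$ on $B_3^+$, estimate \eqref{eq:interior} gives $|F|+|F'|\le C\delta^{c_0b/2}$ for $|z-z_1|\le b/2$. Apply Hadamard's three circles theorem to $F$ and $F'$, with centre $z_1$ and radii $b/2$, $b$ and $2b$. As $|x_0-z_1|=b$, we get
\[
|v(x_0)|+|\nabla v(x_0)|\le|F(x_0)|+|F'(x_0)|\le C\delta^{c_0b/4}.
\]
By \eqref{eq:reduction}, (ii) holds with $\tau=c_0b/4$.
\end{proof}

\section{Likelihood estimates}\label{app:lik}
\begin{proof}[Proof of Lemma \ref{lem:lik}]
We drop the index $j$ and take $N$ large. We regard $\Pi$ as a measure on $H^1(\T)$ and $\theta_0$ as an element of $\cH$. This changes none of the integrals, since their integrands depend only on restrictions to $\Gamma_\beta$. With $v_\theta=\cG(\theta)-\cG(\theta_0)$,
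\begin{equation}\label{eq:Lambda}
\Lambda_N(\theta)=\sum_{i=1}^N\varepsilon_iv_\theta(X_i)-\frac12\sum_{i=1}^Nv_\theta(X_i)^2.
\end{equation}

$(i)$ By \eqref{eq:series}, $v_\theta=\sum_ka_ke_k$ with $e_k=\sin(k\xi)|_\Gamma$. The sums
\[
S_k=\sum_{i=1}^N\varepsilon_ie_k(X_i),\qquad T_{kl}=\sum_{i=1}^N\Big(e_k(X_i)e_l(X_i)-\int e_ke_l\,d\lambda\Big)
\]
are centred and have variance at most $N$. By Lemma \ref{lem:series}(i), for every $\theta$,
\[
\begin{aligned}
\Lambda_N(\theta)+\frac N2d_\cG(\theta,\theta_0)^2&=\sum_{k\ge1}a_kS_k-\frac12\sum_{k,l\ge1}a_ka_lT_{kl}\\
&\le C\sum_{k\ge1}e^{-kL}|S_k|+C\sum_{k,l\ge1}e^{-(k+l)L}|T_{kl}|.
\end{aligned}
\]
The last line does not depend on $\theta$ and has expectation at most $C\sqrt N$. By Markov's inequality it is at most $\frac14N^{3/5}$ with probability tending to one, which proves (i).

\smallskip
$(ii)$ Put $t_k=Nw_k^2/n$. We first check that
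\begin{equation}\label{eq:logdet}
\sum_{k\in\mathbb Z}\frac{t_k}{1+t_k}\le\sum_{k\in\mathbb Z}\log(1+t_k)\le Cn.
\end{equation}
The first inequality holds term by term. For $j=1$ we have $t_k=n^{2\alpha}(1+k^2)^{-\alpha}$, so the second sum is at most
\[
\log(1+N)+2n\int_0^\infty\log(1+s^{-2\alpha})\,ds\le Cn.
\]
For $j=2$ it is at most
\[
(2\log N+1)\log(1+N)+N\sum_{|k|>\log N}e^{-rk^2}\le C(\log N)^2=Cn.
\]

Under $\Pi$ the coefficients $\theta_k$ are independent with laws $N(0,w_k^2/n)$. Let $Q$ make them independent with laws $N(\theta_{0,k},s_k^2)$, where
\[
s_k^2=\frac{w_k^2}{n(1+t_k)}=\frac1N\,\frac{t_k}{1+t_k}.
\]
Relative entropy is additive over independent coordinates, so by \eqref{eq:logdet}
\[
\KL(Q\|\Pi)=\frac n2\|\theta_0\|_\cH^2+\frac12\sum_k\Big(\log(1+t_k)-\frac{t_k}{1+t_k}\Big)\le Cn.
\]
In particular $Q\ll\Pi$, and Jensen's inequality gives
\begin{equation}\label{eq:jensen}
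\log\int e^{\Lambda_N}\,d\Pi\ge\int\Lambda_N\,dQ-\KL(Q\|\Pi)\ge\int\Lambda_N\,dQ-Cn.
\end{equation}

Under $Q$ and for fixed $x$, the variable $\theta(x)-\theta_0(x)$ is centred Gaussian with variance $q\le\sum_ks_k^2\le Cn/N\le1$. Hence
\[
\int\big(\beta(x)-\beta_0(x)\big)^2dQ=e^{2\theta_0(x)}\big(e^{2q}-2e^{q/2}+1\big)\le Cn/N.
\]
Integrating over $x\in\Gamma_\beta$ and using Lemma \ref{lem:series}(i), we obtain $\int\sup_\Gamma v_\theta^2\,dQ\le Cn/N$. Now integrate \eqref{eq:Lambda} with respect to $Q$. The second sum becomes at most $Cn$. The first becomes a centred random variable with variance at most $Cn$, so by Chebyshev's inequality it exceeds $-n$ with probability at least $1-C/n$. Together with \eqref{eq:jensen}, this proves (ii) for a suitable $K$.

\smallskip
$(iii)$ Let $\|f\|_*^2=\sum_k\omega_kf_k^2$, where $\omega_k=1+k^2$ for $j=1$ and $\omega_k=e^{4|k|}$ for $j=2$. There is a constant $C_*$ such that $\|f\|_*\le M_0$ implies $f|_{\Gamma_\beta}\in\cR_j(C_*M_0)$. For $j=2$ this follows from the Cauchy--Schwarz inequality, since $|\phi_k(z)|\le e^{|k|}$ when $|\operatorname{Im}z|<1$. In both cases $\sum_k\omega_kw_k^2<\infty$. Hence $\|\theta_0\|_*<\infty$ and, for a fixed small $c_1>0$,
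\[
\E\exp\big(2c_1\|\tilde\theta\|_*^2\big)=\prod_k(1-4c_1\omega_kw_k^2)^{-1/2}<\infty.
\]
Choose $M_0\ge\|\theta_0\|_*$ with $c_1M_0^2\ge K+2$, and put $M=C_*M_0$. If $\theta=n^{-1/2}\tilde\theta$ lies outside $\cR_j(M)$, then $c_1\|\tilde\theta\|_*^2>(K+2)n$, and so
\[
\|\theta-\theta_0\|_{L^\infty(\Gamma_\beta)}\le C(1+\|\tilde\theta\|_*)\le Ce^{c_1\|\tilde\theta\|_*^2}\le Ce^{-(K+2)n}e^{2c_1\|\tilde\theta\|_*^2}.
\]
For each $\theta$, the likelihood ratio $e^{\Lambda_N(\theta)}$ has expectation one under $P^N_{\theta_0}$. By Fubini's theorem, the integral in (iii) therefore has expectation at most $Ce^{-(K+2)n}$. By Markov's inequality, (iii) fails with probability at most $Ce^{-n}$.
\end{proof}

\end{document}
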